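\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\CR}{\mathrm{cr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\sm}{\setminus}

\title{Edge-disjoint spanning trees with many colors in all graphs:\\
anti-Ramsey numbers, extremal colorings and sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a multigraph $G$ on $n$ vertices, let $r(G,t,q)$ be the largest number of colors in an edge-coloring of $G$ without $t$ edge-disjoint spanning trees that have at least $q$ colors each. Lu, Meier and Wang determined this number in the rainbow case $q=n-1$. We determine it for all $G$, $t$ and $2\le q\le n-1$, and for $t\ge3$ we find all extremal colorings. We also prove a sharp stability theorem: in a coloring with at least $r(G,t,q-1)+3$ colors, the trees exist unless a counting condition involving one vertex partition and one color fails. The constant $3$ is best possible for every $t\ge2$. Finally, we determine the anti-Ramsey number of edge-disjoint rainbow forests of arbitrary prescribed sizes in every multigraph. These results hold for all matroids, even when the coloring is replaced by a second matroid.
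\end{abstract}

\section{Introduction}

A subgraph of an edge-colored multigraph is \emph{rainbow} if no color is repeated on it. Anti-Ramsey theory, which goes back to Erd\H{o}s, Simonovits and S\'os \cite{ESS}, asks how many colors force a rainbow subgraph of a given kind; see the survey \cite{FMO}. Write $r(G,t)$ for the largest number of colors with which the edges of $G$ can be colored while avoiding $t$ edge-disjoint rainbow spanning trees. For complete graphs, the case $t=1$ is due to Bialostocki and Voxman \cite{BV} and the case $t=2$ to Akbari and Alipour \cite{AA}. Jahanbekam and West \cite{JW} found $r(K_n,t)$ for all but $O(\sqrt t)$ values of $n$, and Lu and Wang \cite{LW} treated the remaining values.

For a partition $P$ of $V(G)$, let $E(P,G)$ be the set of edges lying inside a part, and let $\CR(P,G)=E(G)\sm E(P,G)$ be the set of \emph{crossing} edges. General host graphs are covered by the following theorem.

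\begin{theorem}[Lu--Meier--Wang \cite{LMW}]\label{old}
Let $G$ be a multigraph on at least three vertices. If $G$ has $t$ edge-disjoint spanning trees, then
\[
r(G,t)=\max_{P\colon |P|\ge3}\{|E(P,G)|+t(|P|-2)\}.
\]
Otherwise $r(G,t)=|E(G)|$.
\end{theorem}

Lu and Meier \cite{LM} extended Theorem \ref{old} to rainbow bases of matroids. These results say nothing about an individual coloring with $r(G,t)$ or fewer colors. For arbitrary colorings, deciding whether there are two edge-disjoint rainbow spanning trees is NP-complete \cite{BCK,HKK}.

In this paper we extend Theorem \ref{old} to trees with any prescribed number of colors, identify the extremal colorings, and give an exact criterion below the extremal value. For a multigraph $G$ on $n$ vertices, let $r(G,t,q)$ be the largest number of colors in an edge-coloring of $G$ without $t$ edge-disjoint spanning trees that have at least $q$ colors each. Thus $r(G,t)=r(G,t,n-1)$. If $G$ does not have $t$ edge-disjoint spanning trees, then trivially $r(G,t,q)=|E(G)|$.

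\begin{theorem}\label{main}
Let $G$ be a multigraph on $n$ vertices with $t$ edge-disjoint spanning trees, and let $2\le q\le n-1$. Then
\begin{equation}\label{eq:main}
r(G,t,q)=\max_{P\colon |P|\ge n-q+2}\{|E(P,G)|+t(|P|+q-n-1)\}.
\end{equation}
If $t\ge3$, then the extremal colorings are exactly the following. Choose a partition $P$ attaining the maximum and a set $R$ of $t(|P|+q-n-1)-1$ crossing edges. Use one color on $\CR(P,G)\sm R$, and give every other edge a color of its own.
\end{theorem}

Formula \eqref{eq:main} shows that $r(G,t,q)\ge r(G,t,q-1)+t$. The description of the extremal colorings comes from the next theorem, which applies almost all the way down to $r(G,t,q-1)$.

\begin{theorem}\label{stability}
Let $G$ be a multigraph on $n$ vertices with $t\ge2$ edge-disjoint spanning trees, and let $3\le q\le n-1$. Suppose that $G$ is edge-colored with at least $r(G,t,q-1)+3$ colors. Then $G$ has $t$ edge-disjoint spanning trees with at least $q$ colors each if and only if
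\begin{equation}\label{eq:criterion}
|\CR(P,G)\sm C|\ge t(|P|+q-n-1)
\end{equation}
for every partition $P$ and every color class $C$. For every such triple $(n,t,q)$, the statement becomes false if $r(G,t,q-1)+3$ is replaced by $r(G,t,q-1)+2$.
\end{theorem}

In the setting of Theorem \ref{old}, this reads as follows.

\begin{corollary}\label{rainbow}
Let $G$ have at least four vertices and $t\ge2$ edge-disjoint spanning trees. An edge-coloring of $G$ with at least
\[
\max_{P\colon |P|\ge4}\{|E(P,G)|+t(|P|-3)\}+3
\]
colors has $t$ edge-disjoint rainbow spanning trees if and only if $|\CR(P,G)\sm C|\ge t(|P|-2)$ for every partition $P$ and every color class $C$.
\end{corollary}

For example, let $G$ be the union of $t$ edge-disjoint spanning trees. Theorem \ref{old} needs $|E(G)|-t+1$ colors to decompose $G$ into rainbow spanning trees. By Corollary \ref{rainbow}, $|E(G)|-2t+3$ colors suffice under the necessary condition that no color is used more than $t$ times.

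We can also allow different sizes. Let $r(G;k_1,\dots,k_t)$ be the largest number of colors in an edge-coloring of $G$ without edge-disjoint rainbow forests having $k_1,\dots,k_t$ edges. Write $x^+=\max\{x,0\}$.

\begin{theorem}\label{forests}
Let $k_1\ge\dots\ge k_t\ge1$ with $k_1\ge2$. If a multigraph $G$ on $n$ vertices has edge-disjoint forests with $k_1,\dots,k_t$ edges, then
\begin{equation}\label{eq:forests}
r(G;k_1,\dots,k_t)=\max_{P\colon |P|\ge n-k_1+2}\Big\{|E(P,G)|+\sum_{i=1}^t(|P|+k_i-n-1)^+\Big\}.
\end{equation}
\end{theorem}

We prove Theorems \ref{main}--\ref{forests} for an arbitrary matroid in place of $G$, with the number of colors replaced by the rank function of any loopless matroid. So they also strengthen the main theorem of \cite{LM}. The lower bounds adapt the coloring of \cite{LMW}. The upper bounds do not use Theorem \ref{old}. They rely on matroid union, matroid intersection, and the exchange theorem that Akrami, Liu, Raj and V\'egh \cite{ALRV} proved in their solution of the equitability conjecture.

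Section \ref{tools} sets up the matroid language and the tools. Theorems \ref{main} and \ref{stability} are proved in Section \ref{proofmain}, and Theorem \ref{forests} in Section \ref{proofforests}. Section \ref{derivation} evaluates the formulas for complete graphs and gives the sharpness examples.

\section{Notation and tools}\label{tools}

Throughout, $M$ and $N$ are matroids on a finite set $E$, and $N$ has no loops. We write $S+x$ and $S-x$ for $S\cup\{x\}$ and $S\sm\{x\}$.

The words \emph{independent}, \emph{basis} and \emph{flat} refer to $M$ unless another matroid is named. The rank function of $M$ is $\rho$, its closure operator is $\cl$, and $m=\rho(E)$.

The matroid $N$ plays the role of the coloring. We denote its rank function by $c$, call $c(S)$ the \emph{number of colors} of $S$, and call $S$ \emph{rainbow} if $c(S)=|S|$. A \emph{class} is a rank-one flat of $N$, so the classes partition $E$. The closure of $S$ in $N$ is $\spn S$. An element $x\in S$ is a \emph{coloop of $S$} if $x\notin\spn{S-x}$. We put
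\[
c(A\mid S)=c(A\cup S)-c(S).
\]
By submodularity, $c(A\mid S)$ does not increase when $S$ grows, and
\begin{equation}\label{eq:meet}
c(\spn A\cap\spn S)\le c(A)-c(A\mid S).
\end{equation}
An ordinary coloring corresponds to the partition matroid of its color classes. In that case $\spn S$ consists of the elements whose color occurs in $S$, and a coloop of $S$ is an element whose color occurs only once in $S$.

The flats of the graphic matroid of $G$ are the sets $E(P,G)$ in which each part of $P$ induces a connected subgraph. Such a flat has rank $n-|P|$. Splitting a part into its components increases $|P|$ and does not change $E(P,G)$, so only these partitions matter in \eqref{eq:main}--\eqref{eq:forests}. The matroid forms of our theorems are therefore obtained by replacing spanning trees by bases, forests by independent sets, $E(P,G)$ by a flat $F$, and $n-|P|$ by $\rho(F)$. For $2\le q\le m$, the right side of \eqref{eq:main} becomes
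\[
f(t,q):=\max_{F\colon \rho(F)\le q-2}\{|F|+t(q-1-\rho(F))\},
\]
and \eqref{eq:criterion} becomes
\begin{equation}\label{eq:star}
|E\sm(F\cup C)|\ge t(q-1-\rho(F))\quad\text{for every flat $F$ and every class $C$.}
\end{equation}
An independent set with at least $q$ colors has at least $q-1$ elements outside $C$, and at most $\rho(F)$ of them lie in $F$. Hence \eqref{eq:star} is necessary for the existence of $t$ disjoint bases with at least $q$ colors each. The same count gives the lower bounds.

\begin{lemma}\label{lower}
Suppose that $M$ has disjoint independent sets of sizes $q_1\ge\dots\ge q_t$. Let $F$ be a flat with $\rho(F)\le q_1-2$, and put $s=\sum_i(q_i-1-\rho(F))^+$. Choose $R\subseteq E\sm F$ with $|R|=s-1$, use one color on $E\sm(F\cup R)$, and give every other element its own color. This coloring has $|F|+s$ colors, and there are no disjoint independent sets with at least $q_1,\dots,q_t$ colors.
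\end{lemma}

\begin{proof}
We have $|E\sm F|\ge\sum_i(q_i-\rho(F))^+>s\ge1$. So $R$ exists and the number of colors is as stated. An independent set with at least $q_i$ colors contains at least $(q_i-1-\rho(F))^+$ elements of $R$. Disjoint such sets would need $s$ elements of $R$.
\end{proof}

The unions of $t$ independent sets of $M$ are the independent sets of a matroid $M^t$. By the matroid union theorem \cite[Chapter 42]{Sch}, its rank function is
\begin{equation}\label{eq:union}
\rho_t(S)=\min_{F\text{ flat}}\{|S\sm F|+t\rho(F)\}.
\end{equation}
As in \cite{LW}, we combine this with matroid intersection.

\begin{lemma}\label{select}
If $M$ has $t$ disjoint bases, then some union $U$ of $t$ disjoint bases satisfies
\[
c(U)\ge\min_{F\text{ flat}}\{c(E\sm F)+t\rho(F)\}.
\]
\end{lemma}

\begin{proof}
By the matroid intersection theorem \cite[Chapter 41]{Sch}, $N$ and $M^t$ have a common independent set of size $\min_S\{c(E\sm S)+\rho_t(S)\}$. Extend it to a basis $U$ of $M^t$. The bound follows from \eqref{eq:union} and the inequality $c(E\sm S)+|S\sm F|\ge c(E\sm F)$.
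\end{proof}

We use two kinds of exchange. The first is standard.

\begin{lemma}\label{swap}
Let $A,B$ be disjoint independent sets and let $x\in A$. If $x\in\cl(B)$ or $|A|\le|B|$, then $A-x+y$ and $B-y+x$ are both independent for some $y\in B$.
\end{lemma}

\begin{proof}
If $x\in\cl(B)$, then the circuit of $M$ in $B+x$ contains an element $y\ne x$ outside $\cl(A-x)$, and this $y$ works. Otherwise any $y\in B\sm\cl(A-x)$ works.
\end{proof}

We call this operation \emph{swapping $x$ into $B$}. The second kind of exchange comes from the following theorem.

\begin{theorem}[Akrami--Liu--Raj--V\'egh {\cite[Theorem 1.4]{ALRV}}]\label{alrv}
Let $A,B$ be disjoint bases of a matroid, and let $S$ satisfy $|B\cap S|<|A\cap S|$. Then there are $z\in B\sm S$ and $Q\subseteq A\cup B$ with $z\in Q\subseteq S+z$ such that $A\triangle Q$ and $B\triangle Q$ are bases.
\end{theorem}

\begin{lemma}\label{transfer}
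Let $A,B$ be disjoint bases. Let $X$ be a set of coloops of $B$, and let $Y\subseteq A$ satisfy $c(Y\mid B)=|Y|>|X|$. Then there are $z\in B\sm X$, $X'\subseteq X$ and $Y'\subseteq Y$ with $|Y'|=|X'|+1$ such that
\[
A'=(A\sm Y')\cup(X'+z)\qquad\text{and}\qquad B'=(B\sm(X'+z))\cup Y'
\]
are bases. Moreover, $c(A')\ge c(A\mid B)$ and $c(B')=c(B-z)+1$. In particular, if $X$ contains all coloops of $B$, then $c(B')=c(B)+1$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{alrv} with $S=X\cup Y$. The set $X'+z$ is rainbow, since $X'$ consists of coloops of $B$ and $N$ has no loops. Hence
\[
c(A')\ge|X'|+1+c(A\sm Y'\mid B)\ge c(A\mid B).
\]
The assumptions on $X$ and $Y$ also give $c(B')=c(B-z)-|X'|+|Y'|$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{old} in \cite{LMW} uses a criterion from \cite{LW} for extending edge-disjoint rainbow forests to spanning trees. We avoid it, because as stated in the arXiv versions of these papers the criterion is not sufficient. In a rainbow $K_4$, the forests $\{12,13\}$ and $\{24,34\}$ satisfy its inequalities, but each of them can only be completed by the edge $14$.
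\end{remark}

\section{Proof of Theorems \ref{main} and \ref{stability}}\label{proofmain}

The heart of the proof is the case in which every element has to be used.

\begin{theorem}\label{tight}
Let $t\ge2$ and $2\le q\le m$, and let $E$ be the union of $t$ disjoint bases. Suppose that
\begin{enumerate}[(i)]
\item $c(E)\ge t(q-2)+3$, and
\item $|E\sm C|\ge t(q-1)$ for every class $C$.
\end{enumerate}
Then $E$ can be partitioned into $t$ bases with at least $q$ colors each.
\end{theorem}

\begin{proof}
Take a counterexample with $t$ minimum and, subject to this, with $|E|-c(E)$ minimum. Call a partition $(B;A_1,\dots,A_{t-1})$ of $E$ into bases \emph{critical} if $c(B)\ge q-1$ and $c(A_i)\ge q$ for all $i$. Since we have a counterexample, every critical partition has $c(B)=q-1$. As $|B|=m\ge q$, the set $B$ then has at most $q-2$ coloops.

A critical partition exists. Indeed, $E$ is not rainbow, so some element $e$ is not a coloop of $E$. Delete $e$ from $N$ and add it back as a coloop. This raises $c(E)$ by one and preserves (i) and (ii), so the theorem holds for the new matroid. The resulting partition is critical for $N$, with $B$ the basis containing $e$.

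The four claims below hold for \emph{every} critical partition. They show that the closures of the parts all contain one common class, and we then contradict this with a single swap.

Every class $C$ satisfies $|B\sm C|\ge q-2$ and $|A_i\sm C|\ge q-1$. Call an index $j$ \emph{exceptional} if some class $C$ satisfies
\begin{equation}\label{eq:exceptional}
|B\sm C|=q-2\qquad\text{and}\qquad|A_i\sm C|=q-1\quad\text{for all }i\ne j.
\end{equation}

\begin{claim}\label{separate}
We have $t\ge3$, and at most one index is exceptional. For every $j$ we have $c(A_j\mid B)\le q-1$, with equality if $j$ is not exceptional. For every $j$ and every $S$ with $B\subseteq S\subseteq E\sm A_j$,
\begin{equation}\label{eq:skew}
c(A_j\mid S)=c(A_j\mid E\sm A_j)\qquad\text{and}\qquad\spn{S\cup A_j}\cap\spn{E\sm A_j}=\spn S.
\end{equation}
\end{claim}

\begin{proof}
Suppose that $c(A_j\mid B)\ge q$. Apply Lemma \ref{transfer} with $X$ the set of all coloops of $B$ and with $Y\subseteq A_j$ such that $c(Y\mid B)=|Y|=q$. Both new bases have at least $q$ colors, a contradiction. Hence $c(A_j\mid B)\le q-1$. For $t=2$ this gives $c(E)\le2q-2$, contrary to (i). So $t\ge3$.

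A class $C$ with $|B\sm C|=q-2$ has at least two elements in $B$, and $B\sm C$ is rainbow. Thus there is at most one such class. Two exceptional indices would then give $|E\sm C|=t(q-1)-1$, contrary to (ii).

If $j$ is not exceptional, then $E\sm A_j$ satisfies (ii) with $t-1$ in place of $t$. It cannot be partitioned into bases with at least $q$ colors each. By the minimality of $t$, we get $c(E\sm A_j)\le(t-1)(q-2)+2$. Therefore
\[
q-1\le c(A_j\mid E\sm A_j)\le c(A_j\mid B)\le q-1.
\]
In particular, $A_j$ is a separator of the contraction $N/B$, that is, a union of its components. The complement of a union of separators is a separator, so the same holds for an exceptional index. Thus $c(A_j\mid B)=c(A_j\mid E\sm A_j)$ for every $j$, and the first identity in \eqref{eq:skew} follows by monotonicity.

Finally, let $x\in\spn{S\cup A_j}\cap\spn{E\sm A_j}$. Then
\[
c(S\cup A_j)-c(S+x)=c(A_j\mid S+x)\ge c(A_j\mid E\sm A_j)=c(S\cup A_j)-c(S),
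\]
so $x\in\spn S$.
\end{proof}

\begin{claim}\label{coloop}
Let $x$ be a coloop of $B$, and let $i\ne j$ satisfy $x\in\spn{A_i\cup(B-x)}$ and $x\notin\spn{A_j}$. Swap $x$ into $A_j$, obtaining $B^*=B-x+y$ and $A_j^*=A_j-y+x$. Then the new partition is critical, and $\spn{B^*}=\spn B$.
\end{claim}

\begin{proof}
Since $x\notin\spn{A_j}$, we have $c(A_j^*)\ge q$. If $y\notin\spn{B-x}$, then the new partition is critical. Also $x\in\spn{B^*\cup A_i}$ and $x\in E\sm A_i$. So \eqref{eq:skew} for the new partition gives $x\in\spn{B^*}$, and hence $\spn{B^*}=\spn B$.

It remains to rule out $y\in\spn{B-x}$. In that case $c(B^*)=q-2$ and $x\notin\spn{B^*}$. The element $x$ lies in both $\spn{B^*\cup A_i}$ and $\spn{B^*\cup A_j^*}$, and
\[
c(A_i\mid B^*)=c(A_i\mid B)+1,\qquad c(A_j^*\mid B^*)=c(A_j\mid B)+1.
\]
One of $i,j$ is not exceptional, so we can write $\{A_i,A_j^*\}=\{A,D\}$ with $c(A\mid B^*)=q$. Then $c(A\mid B^*+x)=q-1$. Choose $Y\subseteq A$ with $c(Y\mid B^*+x)=|Y|=q-1$, and put $S=B^*\cup Y$. We have $c(S)=2q-3$ and $c(S+x)=2q-2$, so $x\notin\spn S$.

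Apply Lemma \ref{transfer} to $A$ and $B^*$, using $Y$ and all coloops of $B^*$. We obtain bases $A',B'$ with $c(A')\ge q$, $c(B')=q-1$ and $B'\subseteq S\subseteq E\sm D$. Together with $D$ and the untouched parts, they form a critical partition. But $x\in\spn{S\cup D}$ and $x\in\spn{B^*\cup A}\subseteq\spn{E\sm D}$. This contradicts \eqref{eq:skew} for that partition.
\end{proof}

\begin{claim}\label{one}
If $c(A_i\mid B)=q-1$, then $c(A_i)=q$, and $\spn{A_i}\cap\spn B$ is a class that meets $B$.
\end{claim}

\begin{proof}
Let $X$ be the set of elements of $B$ that are coloops of $A_j\cup B$ for every $j$. Then
\begin{equation}\label{eq:all}
z\in\spn{A_j\cup(B-z)}\quad\text{for all $z\in B\sm X$ and all $j$.}
\end{equation}
To see this, note that for a given $z$ the relation holds for some index, by the definition of $X$. For any other index $j$, it is clear if $z$ is not a coloop of $B$ or if $z\in\spn{A_j}$, and otherwise it follows from Claim \ref{coloop}.

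Choose $Y\subseteq A_i$ with $c(Y\mid B)=|Y|=q-1>|X|$. Apply Lemma \ref{transfer} to $A_i$ and $B$ to obtain $z,X',Y',A',B'$. As $X'$ consists of coloops of $A_i\cup B$,
\begin{equation}\label{eq:Aprime}
c(A')=|X'|+c((A_i\sm Y')+z)\ge c(A_i+z)-1\ge q-1.
\end{equation}

Suppose that $c(A')\ge q$. Since $c(B')=c(B-z)+1\ge q-1$, the new partition is critical with first part $B'$. Hence $c(B-z)=q-2$. Thus $z$ is a coloop of $B$, and also of $B\cup Y$, so $z\notin\spn{B'}$. Take $j\ne i$. By \eqref{eq:all}, the set $A_j\cup B$ contains a circuit of $N$ through $z$. This circuit avoids $X$, so $z\in\spn{B'\cup A_j}$. As $z\in E\sm A_j$, this contradicts \eqref{eq:skew} for the new partition.

Therefore $c(A')=q-1$. Now \eqref{eq:Aprime} gives $c(A_i+z)=q$, so $c(A_i)=q$ and $z\in\spn{A_i}$. By \eqref{eq:meet}, $\spn{A_i}\cap\spn B$ is the class of $z$.
\end{proof}

\begin{claim}\label{common}
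For every $j$ we have $c(A_j)=q$ and $c(A_j\mid B)=q-1$, and the class $\spn{A_j}\cap\spn B$ does not depend on $j$.
\end{claim}

\begin{proof}
Fix an index $i$ that is not exceptional, and keep the notation from the proof of Claim \ref{one}. By that claim, it suffices to show that $c(A_j\mid B)=q-1$ and $z\in\spn{A_j}$ for each $j\ne i$.

\begin{description}
\item[Case 1:] $z$ is not a coloop of $B$. Then $c(B')=q$ and $c(A')=q-1$, so the new partition is critical with first part $A'$. Put $\beta=c(A_j\mid E\sm A_j)$. Applying \eqref{eq:skew} to both partitions gives
\[
c(A_j\mid B)=c(A_j\mid A')=c(A_j\mid B\cup A')=\beta.
\]
We have $B\cap A'=X'+z$ and $c(B\cup A')\ge c(B)+|Y\sm Y'|=2q-2-|Y'|$. Since $X'$ consists of coloops of $A_j\cup B$, submodularity yields
\begin{align*}
|X'|+c(A_j+z)&=c(A_j\cup(B\cap A'))\\
&\le c(A_j\cup B)+c(A_j\cup A')-c(A_j\cup B\cup A')\\
&\le 2(\beta+q-1)-(\beta+2q-2-|Y'|)=\beta+|Y'|.
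\end{align*}
Hence $q\le c(A_j)\le c(A_j+z)\le\beta+1\le q$. So $\beta=q-1$ and $z\in\spn{A_j}$.

\item[Case 2:] $z$ is a coloop of $B$. Then $z$ is the only element of its class in $B$. If $j$ were exceptional, the class $C$ in \eqref{eq:exceptional} would meet $A_i$ and would have at least two elements in $B$. This is impossible, as $\spn{A_i}\cap\spn B$ is the class of $z$. So $c(A_j\mid B)=q-1$.

Suppose that $z\notin\spn{A_j}$. Claim \ref{coloop} gives a critical partition that contains $A_i$ and has first part $B^*=B-z+y$, where $y\in A_j$ and $\spn{B^*}=\spn B$. By Claim \ref{one} for this partition, the class of $z$ meets $B^*$. It must contain $y$, so $z\in\spn{A_j}$, a contradiction.\qedhere
\end{description}
\end{proof}

Now fix a critical partition. Let $C$ be the class given by Claim \ref{common}, and let $h\in C$. The ranks of the $t$ parts in $N/h$ add up to
\[
(q-2)+(t-1)(q-1)<|E\sm C|,
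\]
by (ii). So some part $D$ contains an element $a\notin C$ with $a\in\spn{D-a+h}$. Choose a part $D'$ and an index $i$ with $\{D,D'\}=\{B,A_i\}$, and choose $j\ne i$. Then $\spn D\cap\spn{D'}=C$.

Swap $a$ into $D'$, obtaining $D_1=D-a+y$ and $D_2=D'-y+a$. As $a\notin\spn{D'}$, we have $c(D_2)\ge c(D')$. If $y\in C$, then $a\in\spn{D_1}$, and if $y\notin C$, then $y\notin\spn D$. In both cases $c(D_1)\ge c(D)$. Hence the new partition is critical.

Let $C^*=\spn{D_1}\cap\spn{D_2}$ be the class that Claim \ref{common} gives for it. Both $C$ and $C^*$ lie in $\spn{A_j}\cap\spn{E\sm A_j}$. By \eqref{eq:meet}, \eqref{eq:skew} and Claim \ref{common}, this set has rank at most one in $N$. Thus $C^*=C$. It follows that $h\in\spn{D_1}$, so $a\in\spn{D_1}$. Since $a\in D_2$, we get $a\in C^*=C$. This contradicts the choice of $a$ and proves Theorem \ref{tight}.
\end{proof}

When $q=2$, no assumption on the total number of colors is needed.

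\begin{lemma}\label{two}
Suppose that $m\ge2$, that $M$ has $t$ disjoint bases, and that at least $t$ non-loops of $M$ lie outside each class. Then $M$ has $t$ disjoint bases with at least two colors each.
\end{lemma}

\begin{proof}
Choose $t$ disjoint bases so that as few as possible have only one color. Suppose that one of them, $B$, lies in a class $C$. If some non-loop outside $C$ is unused, exchange it for an element of $B$. Otherwise one of the other $t-1$ bases has two elements outside $C$, and we swap one of these into $B$. In both cases every modified basis meets $C$ and its complement, contrary to our choice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
We prove the criterion with $f(t,q-1)$ in place of $r(G,t,q-1)$. The equality of these numbers is shown below without using the criterion. Sharpness is shown in Remark \ref{sharp}.

We have seen that \eqref{eq:star} is necessary. Assume that it holds and that $c(E)\ge f(t,q-1)+3$. By \eqref{eq:star}, every flat $F$ of rank $q-2$ satisfies $c(E\sm F)\ge2$.

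\begin{description}
\item[Case 1:] Some flat $F$ of rank $q-2$ has $c(E\sm F)=2$. Choose $I\subseteq F$ with
\[
c(I\mid E\sm F)=|I|=c(E)-2>f(t,q-1).
\]
Every flat $F'$ with $\rho(F')\le q-3$ satisfies $|I\sm F'|\ge|I|-|F'|>t(q-2-\rho(F'))$. So $\rho_t(I)\ge t(q-2)$ by \eqref{eq:union}, and $I$ contains disjoint bases $J_1,\dots,J_t$ of $M|F$.

The matroid $M/F$ has no loops, has rank at least two, and has $t$ disjoint bases. By \eqref{eq:star}, at least $t$ of its elements lie outside each class. Lemma \ref{two} gives disjoint bases $D_1,\dots,D_t$ of $M/F$ with $c(D_i)\ge2$. The sets $J_i\cup D_i$ are disjoint bases of $M$, and $c(J_i\cup D_i)=|J_i|+c(D_i)\ge q$.

\item[Case 2:] Every flat $F$ of rank $q-2$ has $c(E\sm F)\ge3$. Then every flat $F$ satisfies
\[
c(E\sm F)+t\rho(F)\ge t(q-2)+3.
\]
For $\rho(F)\le q-3$ this follows from $c(E\sm F)\ge c(E)-|F|$. For $\rho(F)\ge q-1$ the left side is at least $t(q-1)+1$, since $q\le m$. Lemma \ref{select} therefore gives a basis $U$ of $M^t$ with $c(U)\ge t(q-2)+3$.

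Suppose that $|U\sm C|<t(q-1)$ for some class $C$. By \eqref{eq:star} and \eqref{eq:union}, we have $\rho_t(E\sm C)\ge t(q-1)$. Augmenting $U\sm C$ in $M^t$ shows that $U+x-y$ is a basis of $M^t$ for some $x\in E\sm(U\cup C)$ and $y\in U\cap C$. Since $|U\cap C|>t$, this replacement does not decrease $c(U)$. Repeat it until $|U\sm C|=t(q-1)$. Then $|U\cap C|\ge t$, and every other class $C'$ satisfies
\[
|U\sm C'|=|U\cap C|+|U\sm(C\cup C')|\ge t+c(U)-2>t(q-1).
\]
So we may assume that $U$ satisfies both hypotheses of Theorem \ref{tight}, which gives the required bases.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{lower} with $q_1=\dots=q_t=q$ gives the lower bound. For the upper bound, let $c(E)>f(t,q)$. Every flat $F$ satisfies
\[
c(E\sm F)+t\rho(F)\ge t(q-1)+1.
\]
This follows from $c(E\sm F)\ge c(E)-|F|$ if $\rho(F)\le q-2$, from $F\ne E$ if $\rho(F)=q-1$, and it is clear if $\rho(F)\ge q$. By Lemma \ref{select}, some union $U$ of $t$ disjoint bases has $c(U)\ge t(q-1)+1$. If $t=1$, we are done. If $t\ge2$, then $c(U)\ge t(q-2)+3$, and $|U\sm C|\ge c(U)-1\ge t(q-1)$ for every class $C$. So Theorem \ref{tight} applies to $U$. This proves \eqref{eq:main}.

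The colorings described in the theorem are extremal by Lemma \ref{lower}. Conversely, let $t\ge3$ and $c(E)=f(t,q)$, and suppose that the required bases do not exist. Then \eqref{eq:star} fails. For $q=2$ this follows from Lemma \ref{two}. For $q\ge3$ it follows from Theorem \ref{stability}, since $f(t,q)\ge f(t,q-1)+t$. Let $F$ and $C$ violate \eqref{eq:star}. Then $\rho(F)\le q-2$, and
\[
c(E)\le1+|F\sm C|+|E\sm(F\cup C)|\le|F|+t(q-1-\rho(F))\le f(t,q).
\]
Equality holds throughout. Hence $F$ attains the maximum, $F\cap C=\emptyset$, the set $R=E\sm(F\cup C)$ has $t(q-1-\rho(F))-1$ elements, and every element outside $C$ is a coloop of $E$. This is the stated coloring.
\end{proof}

\section{Proof of Theorem \ref{forests}}\label{proofforests}

A \emph{packing} is a sequence $(B_1,\dots,B_t)$ of disjoint independent sets with $|B_i|=k_i$, where $k_1\ge\dots\ge k_t\ge1$. We write $U_j=B_1\cup\dots\cup B_j$ and $K_j=k_1+\dots+k_j$. Let $\nu(S)=|S|-c(S)$ be the nullity of $S$ in $N$.

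\begin{lemma}\label{prefix}
Suppose that a packing exists, and that $I\subseteq E$ satisfies $\rho_j(I)\ge K_j-j+1$ for $1\le j\le t$. Then some packing satisfies $|U_j\sm I|\le j-1$ for all $j$.
\end{lemma}

\begin{proof}
Choose a packing that minimizes $\Phi=\sum_j|U_j\sm I|$, and suppose that it fails the conclusion. Let $j$ be the least index such that $|U_j\sm I|\ge j$ and either $j=t$ or $B_{j+1}\subseteq I$. Such an index exists, because the largest failing index qualifies. By the minimality of $j$, we have $B_j\not\subseteq I$.

Since $|U_j\cap I|\le K_j-j<\rho_j(I)$, there is $x\in I\sm U_j$ such that $(U_j\cap I)+x$ is independent in $M^j$. If $x\in B_l$ with $l>j+1$, swap $x$ into $B_{j+1}$. This moves only elements of $I$ and leaves $\Phi$ unchanged. So we may assume that $x$ is unused or lies in $B_{j+1}$. If $j<t$, then $B_{j+1}+s$ is independent for each $s\in U_j\sm I$, since otherwise swapping $s$ into $B_{j+1}$ would decrease $\Phi$.

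Partition $(U_j\cap I)+x$ into independent sets $J_1,\dots,J_j$ with $\sum_i|J_i\cap B_i|$ maximum. Then $B_i\cap I\subseteq\cl(J_i)$, as any element violating this could be moved to $J_i$. Hence $|J_p|=|B_p\cap I|+1$ for one index $p$, and $|J_i|=|B_i\cap I|$ for $i\ne p$. Put $B_i'=J_i\cup(B_i\sm I)$. Then $B_i\subseteq\cl(B_i')$, so $B_i'$ is independent of size $k_i$ for $i\ne p$.

We now remove one element $s\in U_j\sm I$. If $B_p\not\subseteq I$, extend $J_p$ inside $B_p'$ to an independent set of size $k_p$. This omits one element $s\in B_p\sm I$. If $B_p\subseteq I$, then $p<j$ and $B_p'$ is independent of size $k_p+1>k_j$. In this case remove any $s\in B_j\sm I$ from $B_j'$, and move an element of $B_p'$ to $B_j'-s$ so that the latter stays independent.

In both cases the first $j$ sets are independent and have the correct sizes. They use $x$ instead of $s$, and no other element outside $I$ has moved. If $x$ came from $B_{j+1}$, replace that set by $B_{j+1}-x+s$. The resulting packing has smaller $\Phi$, a contradiction.
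\end{proof}

\begin{lemma}\label{push}
If some packing satisfies $\nu(U_j)\le j-1$ for all $j$, then some packing consists of rainbow sets.
\end{lemma}

\begin{proof}
The set $B_1$ is rainbow, which settles $t=1$. For $t\ge2$ we arrange that $B_1$ is rainbow and
\begin{equation}\label{eq:tail}
\nu(U_j\sm B_1)\le j-2\qquad(2\le j\le t).
\end{equation}
The lemma then follows by induction on $t$, applied to the ground set $E\sm B_1$.

Suppose that \eqref{eq:tail} first fails at $j=l$. Then $\nu(U_l\sm B_1)=\nu(U_l)=l-1$, so every element of $B_1$ is a coloop of $U_l$. Since $\nu(U_{l-1})<\nu(U_l)$, some $x\in B_l$ is not a coloop of $U_l$. Swap $x$ into $B_1$, which is possible as $k_l\le k_1$. The new $B_1$ consists of $x$ and coloops of $U_l$, so it is rainbow. For $j<l$, the set $U_j\sm B_1$ is unchanged. For $j\ge l$, the set $U_j$ is unchanged, and $\nu(U_j\sm B_1)\le\nu(U_j-x)=\nu(U_j)-1\le j-2$.
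\end{proof}

\begin{proof}[Proof of Theorem \ref{forests}]
The lower bound is Lemma \ref{lower} with $q_i=k_i$. For the upper bound, suppose that
\[
c(E)>\max_{F\colon \rho(F)\le k_1-2}\Big\{|F|+\sum_{i=1}^t(k_i-1-\rho(F))^+\Big\}.
\]
The right side is at least $f(1,k_1)$. By the matroid form of Theorem \ref{main} with $t=1$, there is a rainbow independent set of size $k_1$. Extend it to a rainbow set $I$ with $|I|=c(E)$. Every flat $F$ with $\rho(F)\le k_1-1$ satisfies
\[
|I\sm F|\ge1+\sum_{i=1}^t(k_i-1-\rho(F))^+.
\]
For $\rho(F)\le k_1-2$ this follows from the size of $I$, and for $\rho(F)=k_1-1$ it follows from $\rho(I)\ge k_1$. Hence $|I\sm F|+j\rho(F)\ge K_j-j+1$ for these flats and $1\le j\le t$. The same inequality is trivial when $\rho(F)\ge k_1$. By \eqref{eq:union}, we get $\rho_j(I)\ge K_j-j+1$. Lemma \ref{prefix} gives a packing with $\nu(U_j)\le|U_j\sm I|\le j-1$ for all $j$, and Lemma \ref{push} finishes the proof.
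\end{proof}

\section{Derivation of $r(K_n,t,q)$ and sharpness}\label{derivation}

\begin{corollary}
If $n\ge2t$ and $2\le q\le n-1$, then
\[
r(K_n,t,q)=\max\Big\{t(q-1),\ \binom{q-1}2+t\Big\}.
\]
If $K_n$ has edge-disjoint forests with $k_1\ge\dots\ge k_t\ge1$ edges, where $k_1\ge2$, then
\[
r(K_n;k_1,\dots,k_t)=\max\Big\{\sum_{i=1}^t(k_i-1),\ \binom{k_1-1}2+|\{i\colon k_i=k_1\}|\Big\}.
\]
\end{corollary}

\begin{proof}
The largest value of $|E(P,K_n)|$ over partitions with $n-x$ parts is $\binom{x+1}2$. So \eqref{eq:forests} is the maximum of $\binom{x+1}2+\sum_i(k_i-1-x)^+$ over $0\le x\le k_1-2$. This function is convex, and its values at the two endpoints give the second formula. For the first, recall that $K_n$ has $t$ edge-disjoint spanning trees when $n\ge2t$, and that the right sides of \eqref{eq:main} and \eqref{eq:forests} agree when all $k_i$ equal $q$.
\end{proof}

\begin{remark}\label{sharp}
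We show that the constant $3$ in Theorem \ref{stability} is best possible for all $t\ge2$ and $3\le q\le n-1$. The construction builds on the classical example of $K_4$ colored by its perfect matchings; compare \cite{HKL}.

Take $K_4$ on $v_0,v_1,v_2,v_3$, and give each edge at $v_0$ multiplicity $t-1$. Let $L_i$ consist of the copies of $v_0v_i$ and the edge disjoint from them, so that $|L_i|=t$. Join each of $n-4$ further vertices to $v_0$ by a bundle of $t$ parallel edges. The resulting multigraph $G$ is the union of $t$ edge-disjoint spanning trees. Thus $|F|\le t\rho(F)$ for every flat $F$, and $r(G,t,q-1)=t(q-2)$.

Color $L_1$ and $n-1-q$ of the bundles red, color $L_2$ blue, and give every other edge its own color. This uses $t(q-2)+2$ colors. At least $t(q-1)$ edges lie outside each color class, so \eqref{eq:star} holds.

Suppose that $G$ decomposes into $t$ spanning trees with at least $q$ colors each. Apart from red, each tree gets exactly $q-3$ colors from the bundles. So every tree needs an edge of $L_3$, and hence has exactly one. Then every tree needs a blue edge, and again has exactly one. Its third edge inside $\{v_0,\dots,v_3\}$ lies in $L_1$. A spanning tree of $K_4$ with one edge from each perfect matching is a star. So every tree has an even number of edges in the triangle $v_1v_2v_3$, which is impossible.

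For $t=2$, this coloring has $2(q-1)=r(G,2,q)$ colors and two repeated colors. For $t=1$, every coloring of a tree with $q-1$ colors is extremal. So the hypothesis $t\ge3$ in the second part of Theorem \ref{main} is necessary.
\end{remark}

\begin{remark}
Theorems \ref{main} and \ref{forests} suggest that, for spanning trees with at least $q_1,\dots,q_t$ colors respectively, the answer might be \eqref{eq:forests} with $q_i$ in place of $k_i$. This is false. Let $G$ consist of a path $u_1u_2u_3$ with both edges doubled, a triangle $v_1v_2v_3$, and the three edges $u_iv_i$. Then $G$ is $3$-edge-connected and is the union of two edge-disjoint spanning trees. So a partition into three parts has at least five crossing edges, and every partition $P$ has at least $2(|P|-1)$. For $(q_1,q_2)=(5,1)$, the suggested value is therefore at most $6$. Now use one color on the doubled path and six further colors on the remaining edges. In any two edge-disjoint spanning trees, each tree has two edges of the doubled path. So neither tree has five colors, although seven colors are used.
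\end{remark}

\end{document}
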